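\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\xd}{x^\dagger}
\newcommand{\fd}{f^\dagger}

\title{\bf Variational source conditions in $L^p$-spaces\\ from two geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Yousept that derives a variational source condition (VSC) for Tikhonov regularization with $L^p$-penalties from conditional stability and Triebel-Lizorkin-type regularity. The original proof controls square functions of Littlewood-Paley partial sums by $\mathcal R$-boundedness. We estimate one dyadic block at a time, which leaves two geometric series and Young's inequality. The theorem is obtained for all admissible parameters and with the same index function. The argument also shows that a Besov-type regularity condition suffices.
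\end{abstract}

\section{Introduction}

This paper concerns the operator equation
\begin{equation}\label{op}
T(x)=y,
\end{equation}
where $T$ maps a subset $D(T)$ of the real space $L^p(\Omega,\mu)$ into a Banach space $Y$, the measure space $(\Omega,\mu)$ is $\sigma$-finite, and $1<p<+\infty$. When \eqref{op} is ill-posed and only data with $\|y^\delta-y\|_Y\le\delta$ are known, the Tikhonov method replaces it by
\begin{equation}\label{Tik}
\min_{x\in D(T)}\ \frac1\ell\|T(x)-y^\delta\|_Y^\ell+\frac{\alpha}{\hat p}\|x-x^*\|_p^{\hat p}.
\end{equation}
Here $\ell>1$, $\alpha>0$, $\hat p:=\max\{p,2\}$, and $x^*\in L^p(\Omega,\mu)$ is an initial guess.

Error bounds for \eqref{Tik} can be drawn from a \emph{variational source condition} (VSC), a notion due to Hofmann et al.\ \cite{HKPS}. If a solution $\xd$ satisfies VSC with a concave index function $\Psi$, then the minimizers $x_\alpha^\delta$ for $\alpha=\delta^\ell/\Psi(\delta)$ obey $\|x_\alpha^\delta-\xd\|_p^{\hat p}=O(\Psi(\delta))$; see Hofmann and Math\'e \cite{HM}. The task is therefore to verify VSC. For linear problems in Hilbert spaces, Andreev et al.\ \cite{AEHQS} characterized H\"older-type VSC by the decay of a spectral tail. Hohage and Weidling \cite{HW} formulated a general strategy, which Weidling, Sprung and Hohage \cite[Section 3.2]{WSH} carried over to Banach spaces. One splits the subgradient of the penalty at $\xd$ into two parts, treats the smooth part by a stability estimate, and absorbs the remainder by Young's inequality. The bounds for the two parts are hypotheses of this strategy and must be established in each setting. For Besov-norm penalties we refer to \cite{WSH}, and to Miller \cite{Miller} for an approach through real interpolation.

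The $L^p$-case was treated by Chen and Yousept \cite[Theorem 3.3]{CY}. They assume an abstract Littlewood-Paley decomposition $\{P_j\}$ of the dual space, and express both stability and regularity in the associated Triebel-Lizorkin-type norms. Their proof, the only one we know in this generality, bounds the square functions of a partial sum and of the corresponding tail. Since the $P_j$ need not be projections, both square functions contain overlap terms at the cut-off. These terms are computed case by case, reordered by commutativity, and estimated through $\mathcal R$-bounds that rest on Grothendieck's inequality.

We prove the same theorem (Theorem \ref{main}) without taking the square function of a partial sum or a tail. The two norms that matter can be read off from the definitions for a \emph{single} block. They are bounded by geometric sequences, so the triangle inequality is enough to add up the blocks. No overlap terms arise, and the proof uses neither $\mathcal R$-boundedness, nor commutativity, nor the lower square function estimate. The summation device is classical. It underlies the comparison of the $J$- and $K$-methods of real interpolation \cite[Section 3.3]{BL} and the interpolation inequalities for Besov norms \cite[Proposition 2.22]{BCD}. The use of Young's inequality and the optimization over the cut-off follow \cite{HW,WSH,CY}. Our contribution is the observation that this device can replace all the vector-valued harmonic analysis in the proof of \cite{CY}. None of the cited results is needed in our proof.

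Section \ref{sec:pre} fixes the definitions, and Section \ref{sec:main} contains the theorem with its complete proof. Section \ref{sec:disc} is a supplement on weaker hypotheses, the sharpness of the exponent, and the constants.

\section{Preliminaries}\label{sec:pre}

Throughout, $q:=\frac{p}{p-1}$ and $\hat q:=\min\{q,2\}$, so that $\frac1{\hat p}+\frac1{\hat q}=1$. We write $\|\cdot\|_q$ for the norm of the complex space $L^q(\Omega,\mu;\C)$ and $\la h,g\ra:=\int_\Omega h\overline g\,d\mu$ for the pairing between $L^p$ and $L^q$. An \emph{index function} is a continuous, strictly increasing map of $(0,+\infty)$ into itself with limit $0$ at the origin, where we assign it the value $0$. The next definition is that of \cite[Definition 2.3]{CY}, which is modelled on Kriegler and Weis \cite{KW}.

\begin{Definition}\label{def:LP}
A Littlewood-Paley (LP) decomposition of $L^q(\Omega,\mu;\C)$ is a uniformly bounded, commuting family $\{P_j\}_{j=0}^\infty$ of linear operators on this space such that, for some $c^*\ge1$ and all $z\in L^q(\Omega,\mu;\C)$,
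\begin{gather}
z=\sum_{j=0}^\infty P_jz,\label{partition}\\
P_kP_jz=0\quad\text{whenever }|j-k|\ge2,\label{almost}\\
\frac1{c^*}\|z\|_q\le\Big\|\Big(\sum_{k=0}^\infty|P_kz|^2\Big)^{\frac12}\Big\|_q\le c^*\|z\|_q.\label{square}
\end{gather}
\end{Definition}

Given such a family and $t\ge0$, the space $F^t_q$ consists of all $z\in L^q(\Omega,\mu;\C)$ with
\begin{equation}\label{Fnorm}
\|z\|_{F^t_q}:=\Big\|\Big(\sum_{k=0}^\infty2^{2kt}|P_kz|^2\Big)^{\frac12}\Big\|_q<+\infty.
\end{equation}
For $h\in L^p(\Omega,\mu)$, the dual norm $\|h\|_{(F^t_q)^*}$ is the smallest constant for which
\begin{equation}\label{pair}
|\la h,g\ra|\le\|h\|_{(F^t_q)^*}\|g\|_{F^t_q}\quad\forall\,g\in F^t_q.
\end{equation}

\section{Verification of VSC in $L^p(\Omega,\mu)$}\label{sec:main}

Let $J_{\hat p}(w):=\|w\|_p^{\hat p-p}|w|^{p-1}\operatorname{sgn}w$ be the generalized duality map, and let $c_p>0$ be a constant in the uniform convexity inequality (see \cite{Xu})
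\[
\|w+v\|_p^{\hat p}\ge\|w\|_p^{\hat p}+\hat p\la v,J_{\hat p}(w)\ra+c_p\|v\|_p^{\hat p}\quad\forall\,v,w\in L^p(\Omega,\mu).
\]
Only the positivity of $c_p$ will matter. Fix a solution $\xd\in D(T)$ of \eqref{op} with minimal distance to $x^*$, and put $\fd:=J_{\hat p}(\xd-x^*)$. We say that VSC holds with $\beta\in(0,c_p)$ and a concave index function $\Psi$ if
\begin{equation}\label{VSC}
\la\xd-x,\fd\ra\le\frac{c_p-\beta}{\hat p}\|\xd-x\|_p^{\hat p}+\Psi(\|T(\xd)-T(x)\|_Y)\quad\forall\,x\in D(T).
\end{equation}

\begin{Theorem}[{\cite[Theorem 3.3]{CY}}]\label{main}
Let $L^q(\Omega,\mu;\C)$ have an LP decomposition. Let $\theta\ge0$, $L>0$, and a concave index function $\Psi_0$ satisfy
\begin{equation}\label{cond}
\|\xd-x\|_{(F^\theta_q)^*}\le L\,\Psi_0(\|T(\xd)-T(x)\|_Y)\quad\forall\,x\in D(T).
\end{equation}
Assume that $0\ne\fd\in F^{s\theta}_q$ for some $0<s\le1$, and put $\rho:=\|\fd\|_{F^{s\theta}_q}$. Then, for every sufficiently large $C>0$,
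\begin{equation}\label{Psi}
\Psi(\delta):=
\begin{cases}
C\rho\,\Psi_0(\delta)&\text{if }s=1,\\[1mm]
\displaystyle C\inf_{\lambda\ge1}\Big[2^{-\lambda\hat qs}\rho^{\hat q}+2^{(\lambda+1)(1-s)}\rho\,\Psi_0(\delta)\Big]&\text{if }0<s<1
\end{cases}
\end{equation}
is a concave index function, and VSC \eqref{VSC} holds with this $\Psi$ and $\beta=\frac{c_p}2$. Moreover, there is a constant $C'>0$ such that
\begin{equation}\label{decay}
\Psi(\delta)\le C'\,\Psi_0(\delta)^{\frac{\hat qs}{1+(\hat q-1)s}}
\end{equation}
for all sufficiently small $\delta>0$.
\end{Theorem}

\begin{Remark}
The function \eqref{Psi} is the one in the statement of \cite[Theorem 3.3]{CY}. For $\theta>0$ and $s<1$, the proof there ends with a variant in which both exponents of $2$ are multiplied by $\theta$. Our argument gives \eqref{VSC} for that variant as well: replace $\lambda$ by $\lambda\theta$ in \eqref{key} below.
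\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x\in D(T)$, and write $h:=\xd-x$ and $\delta:=\|T(\xd)-T(x)\|_Y$. The value $\delta=0$ is allowed, since \eqref{Psi} then gives $\Psi(0)=0$. If $s=1$ or $\theta=0$, then $\rho=\|\fd\|_{F^\theta_q}$, and \eqref{pair} and \eqref{cond} yield $\la h,\fd\ra\le L\rho\,\Psi_0(\delta)\le\Psi(\delta)$ for all $C\ge L$. This implies \eqref{VSC}.

Now let $0<s<1$ and $\theta>0$, and put $f_j:=P_j\fd$. We have
\begin{equation}\label{block}
\|f_j\|_q\le2^{-js\theta}\rho\qquad\text{and}\qquad\|f_j\|_{F^\theta_q}\le c^*2^{(j+1)\theta}\|f_j\|_q.
\end{equation}
For the first bound, keep only the $j$-th term in the sum \eqref{Fnorm} that defines $\rho$. For the second, $P_kf_j=0$ for $k>j+1$ by \eqref{almost}, so we may replace every weight $2^{2k\theta}$ in \eqref{Fnorm} by $2^{2(j+1)\theta}$ and apply the upper bound in \eqref{square}.

Let $\lambda>0$. By \eqref{partition}, $\la h,\fd\ra=\sum_{j\ge0}\la h,f_j\ra$. We estimate the terms with $j\theta>\lambda$ by H\"older's inequality and the others by \eqref{pair} and \eqref{cond}. Inserting \eqref{block} and summing the two geometric series, we find
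\begin{equation}\label{key}
\begin{aligned}
\la h,\fd\ra&\le\rho\|h\|_p\sum_{j\theta>\lambda}2^{-j\theta s}+2^\theta c^*L\rho\,\Psi_0(\delta)\sum_{j\theta\le\lambda}2^{j\theta(1-s)}\\
&\le A\,2^{-\lambda s}\rho\|h\|_p+B\,2^{\lambda(1-s)}\rho\,\Psi_0(\delta),
\end{aligned}
\end{equation}
where $A:=(1-2^{-s\theta})^{-1}$ and $B:=2^\theta c^*L(1-2^{-(1-s)\theta})^{-1}$. By Young's inequality,
\[
A\,2^{-\lambda s}\rho\|h\|_p\le\frac{c_p}{2\hat p}\|h\|_p^{\hat p}+A'\,2^{-\lambda\hat qs}\rho^{\hat q},\qquad A':=\frac{A^{\hat q}}{\hat q}\Big(\frac2{c_p}\Big)^{\hat q-1}.
\]
Taking the infimum over $\lambda\ge1$ proves \eqref{VSC} with $\beta=\frac{c_p}2$ for all $C\ge\max\{A',B\}$.

It remains to check the properties of $\Psi$. They are clear for $s=1$, because $\rho>0$. Let $s<1$ and $\theta\ge0$. As an infimum of nonnegative concave functions, $\Psi$ is concave and finite, hence continuous on $(0,+\infty)$. It is positive and strictly increasing, since $\Psi-C\rho\Psi_0$ is an infimum of nonnegative, nondecreasing functions. Finally, put $d:=1+(\hat q-1)s$. For small $\delta>0$, the equation $2^{-\lambda d}=\Psi_0(\delta)$ defines some $\lambda\ge1$, and this choice in \eqref{Psi} gives
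\[
\Psi(\delta)\le C\big(\rho^{\hat q}+2^{1-s}\rho\big)\Psi_0(\delta)^{\hat qs/d}.
\]
This is \eqref{decay}, and it shows that $\Psi(\delta)\to0$ as $\delta\to0^+$.
\end{proof}

\section{Discussion of hypotheses and constants}\label{sec:disc}

In this section, $0<s<1$ and $\theta>0$.

\subsection{Besov-type conditions}

The LP decomposition served only to produce blocks with two properties. Any other source of such blocks will do.

\begin{Corollary}\label{cor}
Let $\rho,K>0$, and let $\Psi_0$ be a concave index function. Suppose that $\fd=\sum_{j=0}^\infty f_j$ in $L^q(\Omega,\mu;\C)$, where $\|f_j\|_q\le2^{-js\theta}\rho$ and
\[
|\la\xd-x,f_j\ra|\le K2^{j\theta}\|f_j\|_q\,\Psi_0(\|T(\xd)-T(x)\|_Y)
\]
for all $j\ge0$ and $x\in D(T)$. Then the conclusions of Theorem \ref{main} hold with this $\rho$.
\end{Corollary}

\begin{proof}
The hypotheses give \eqref{key} with $K$ in place of $2^\theta c^*L$. The rest of the proof is unchanged.
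\end{proof}

In particular, the norm $\|\fd\|_{F^{s\theta}_q}$ in Theorem \ref{main} may be replaced by the Besov-type norm $\sup_j2^{js\theta}\|P_j\fd\|_q$. The next example shows that this is a strictly weaker assumption, and that the exponent in \eqref{decay} is nevertheless the best possible in \eqref{VSC}. A Hilbert space example of the same kind appears in \cite[Section 2]{AEHQS}.

\begin{Example}
Let $\mu$ be the counting measure on $\Omega=\{0,1,2,\dots\}$, let $e_j$ be the unit sequences, and set $P_jz:=z(j)e_j$. This is an LP decomposition with $\|z\|_{F^t_q}=\|(2^{jt}z(j))_j\|_q$. Take $D(T)=Y=\ell^p$, $x^*=0$, and
\[
(Tx)(j):=2^{-j\theta}x(j),\qquad\xd(j):=2^{-js\theta(q-1)}.
\]
Then $\fd(j)=2^{-js\theta}\rho$ with $\rho=\|\xd\|_p^{\hat p-p}$. Thus $\fd\notin F^{s\theta}_q$, whereas Corollary \ref{cor} applies with $f_j=P_j\fd$, $K=1$, and $\Psi_0(\delta)=\delta$.

Suppose now that \eqref{VSC} holds with some $\beta$ and $\Psi$. Put $d:=1+(\hat q-1)s$, and insert $x=\xd-\varepsilon2^{-js\theta(\hat q-1)}e_j$ with $\varepsilon>0$. Since $(\hat q-1)\hat p=\hat q$, we obtain
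\[
\Psi(\varepsilon2^{-j\theta d})\ge\Big(\varepsilon\rho-\frac{c_p}{\hat p}\varepsilon^{\hat p}\Big)2^{-j\theta\hat qs}\quad\forall\,j\ge0.
\]
The bracket is positive for a small fixed $\varepsilon$. Hence $\Psi(\delta)=o(\delta^{\hat qs/d})$ as $\delta\to0^+$ is impossible.
\end{Example}

\subsection{Dependence of the constants on $s$}

The constants $A$ and $B$ in \eqref{key} are unbounded as $s\to0$ and $s\to1$, respectively. Theorem \ref{main} asserts no uniformity in $s$, but the constants produced by the proof in \cite{CY} do stay bounded. If this is wanted, one can return to the partial sums of \cite{CY} and still avoid $\mathcal R$-boundedness and commutativity, as follows.

In the notation of the proof of Theorem \ref{main}, let $m:=\lfloor\lambda/\theta\rfloor$ and $g:=f_0+\dots+f_m$. By \eqref{partition} and \eqref{almost}, the sequence $(P_kg)_k$ arises from $(f_0,\dots,f_m,0,\dots)$ by adding $-P_mf_{m+1}$ at $k=m$ and $P_{m+1}f_m$ at $k=m+1$. Both corrections have $L^q$-norm at most $c^*2^{-ms\theta}\rho$, by \eqref{square} and \eqref{block}. The triangle inequality in $L^q(\Omega,\mu;\ell^2)$ and the lower bound in \eqref{square} therefore give
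\[
\|\fd-g\|_q\le c^*(1+2c^*)2^{-ms\theta}\rho,\qquad\|g\|_{F^\theta_q}\le(1+2^{\theta+1}c^*)2^{m\theta(1-s)}\rho.
\]
Since $\lambda-\theta<m\theta\le\lambda$, pairing $h$ with $\fd=(\fd-g)+g$ yields the final bound in \eqref{key} with $A=2^\theta c^*(1+2c^*)$ and $B=(1+2^{\theta+1}c^*)L$. These constants do not depend on $s$.

\section{Conclusion}

The criterion of Chen and Yousept for VSC in $L^p(\Omega,\mu)$ follows from the two bounds \eqref{block} for a single dyadic block, by geometric summation and Young's inequality. Hypotheses and conclusion are unchanged, so this proof can be substituted wherever the criterion is applied, for instance in the elliptic coefficient problem of \cite[Section 4]{CY}. For $0<s<1$ and $\theta>0$, it is enough to verify regularity and stability block by block (Corollary \ref{cor}).

\end{document}
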